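\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Exact Speed Limit for Global Tracking in Continuous Attractor Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We determine exactly when a continuous attractor neural network (CANN) with divisive inhibition tracks a moving stimulus regardless of its initial state. The answer is a speed $V$, the root of one scalar equation, valid for every stimulus strength and in every dimension. Below $V$, all trajectories are tracked from all initial states. Above $V$, uniform motion leaves a stable bump behind. Closed-form bounds show that $V$ grows quadratically with the strength of a strong stimulus, in contrast to the linear law of perturbation theory, and diverges at the critical inhibition. Whenever $V$ exceeds a universal constant, it is also the exact maximum trackable speed for a network that starts at rest on the stimulus. The criterion extends to a class of non-Gaussian interactions and stimuli.}

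\begin{document}
\maketitle

A neural circuit that represents a changing quantity must hold its estimate when the input is absent, and revise it when the input moves. Continuous attractor neural networks (CANNs) are the standard model of such circuits~\cite{Amari,BenYishai,Zhang}. They store the estimate in the position of a self-sustained bump of activity. The stability of the bump makes it a good memory, but also allows it to persist at a place that the stimulus has left.

Fung, Wong and Wu~\cite{FWW,FWW2}, building on~\cite{WHA}, analyzed this problem by expanding the network state in the distortion modes of the bump. For a stimulus of relative strength $\alpha$, an interaction range $a$ and a time constant $\tau$, they estimated the maximum trackable speed as $g_{\rm max}=2\alpha a/(\tau\sqrt e)$. Their calculation assumes 1) a weak stimulus, 2) a constant velocity, and 3) a single bump that starts close to the stimulus.

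In this Letter we obtain an exact tracking criterion without these assumptions. We sum the response to the stimulus to all orders and show that every term has two monotonicity properties. One identifies the worst trajectory, and the other the worst history of the inhibition. Together they reduce the problem to the minimization of a convex function of one variable. All proofs are in the Appendix.

We use the model of~\cite{FWW}, with preferred stimuli $x\in\mathbb R^d$ and a stimulus at $z(t)$. The synaptic input obeys
\begin{equation}
\tau\partial_tU=-U+\frac{\rho\,J*U^2}{1+k\rho\int U^2}
+\alpha U_0e^{-|x-z(t)|^2/4a^2},
\end{equation}
where $\rho$ is the neural density, $k$ is the inhibition strength and $J(x)=J_0(2\pi a^2)^{-d/2}e^{-|x|^2/2a^2}$. Let $\alpha>0$ and $0<k<k_c\equiv\rho J_0^2/[4(8\pi a^2)^{d/2}]$, and put $\Delta=\sqrt{1-k/k_c}$. The free bump has height $U_0=(1+\Delta)J_0/[2k(4\pi a^2)^{d/2}]$.

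Measuring length in units of $2a$ and time in units of $\tau$, we find for $u=U/U_0$
\begin{equation}
\begin{split}
\partial_tu&=-u+c(t)\,G*u^2+\alpha f(x-z(t)),\\
1/c(t)&=b+\kappa\|u(t)\|^2.
\end{split}
\label{eq:dyn}
\end{equation}
Here $f=\phi\equiv e^{-|x|^2}$, $G=(4/\pi)^{d/2}e^{-2|x|^2}$, $b=(1-\Delta)/2$ and $\kappa=(1+\Delta)/2$. The norm comes from $\langle u,w\rangle=(2/\pi)^{d/2}\int uw$. Thus $G*\phi^2=\phi$, $\|\phi\|=1$, and the free bump is $\phi$. We call $c(t)$ the gain.

We say that the stimulus is {\it tracked} if the activity far from it dies out,
\begin{equation}
\lim_{L,T\to\infty}\ \sup_{t\ge T,\ |x-z(t)|\ge L}|u(x,t)|=0.
\label{eq:track}
\end{equation}

Consider first a uniform motion $z=vt\hat e$, with $\hat e$ the unit vector along $x_1$, and a constant gain $c$. In its own frame the stimulus draws a trail $W$ with $W-v\partial_1W=\alpha f+c\,G*W^2$. Let $Rw(x)=\int_0^\infty e^{-s}w(x+vs\hat e)\,ds$. The smallest nonnegative solution is
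\begin{equation}
\begin{split}
W&=\sum_{N\ge1}\alpha^Nc^{N-1}w_N,\qquad w_1=Rf,\\
w_N&=\sum_{j=1}^{N-1}R\,G*(w_jw_{N-j}).
\end{split}
\label{eq:trail}
\end{equation}
Its squared norm is
\begin{equation}
E_v(c)=\sum_{N\ge2}A_N(v)\,\alpha^Nc^{N-2},
\end{equation}
where $A_N=\sum_j\langle w_j,w_{N-j}\rangle>0$, and $E_v=\infty$ if the series diverges. The transverse Gaussian factors drop out, so $E_v$ does not depend on $d$.

A bump stranded far behind the trail must equal $\phi/c$, and adds $\kappa/c^2$ to the inhibition. The bump and the trail can therefore coexist when $\Phi_v(c)=1$, where
\begin{equation}
\Phi_v(c)=bc+\frac{\kappa}{c}+\kappa c\,E_v(c).
\label{eq:Phi}
\end{equation}
This function is convex in $c$. Its minimum is continuous and strictly decreasing for $v>0$, and tends to $2\sqrt{b\kappa}<1$ as $v\to\infty$ (see Appendix). We define $V$ as the unique positive root of
\begin{equation}
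\min_{c>0}\Phi_V(c)=1,
\label{eq:V}
\end{equation}
and set $V=0$ if there is none.

{\it 1) Tracking an arbitrarily moving stimulus:}
By construction, Eq.~(\ref{eq:V}) concerns only one steady mode of failure. Our main result is that no other trajectory or initial state causes a failure at a lower speed.

{\it Theorem 1.
(a) Let $v<V$. Every trajectory with $|z(t)-z(s)|\le v|t-s|$ is tracked from every bounded integrable initial state. The limit (\ref{eq:track}) is uniform over these trajectories and over bounded sets of initial states in $L^1\cap L^\infty$. With constants $C,T$ that are uniform in the same sense, the center of mass $\bar z=\int xu/\int u$ satisfies, for $t\ge T$,
\begin{equation}
|\bar z(t)-z(t)|\le C+Ce^{-t/2}\!\int|x-z(0)|\,|u(x,0)|\,dx,
\label{eq:lag}
\end{equation}
provided the last integral is finite.

(b) Let $v>V$ and $z=vt\hat e$. There is a solution that converges to a stationary bump plus a trail moving with the stimulus, so the stimulus is not tracked. This happens for an open set of initial states in the norm $\sup e^{\beta|x|}|u|$, for small $\beta>0$.}

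Thus uniform straight motion is the hardest to track, and the limit is the same in all dimensions. By Eq.~(\ref{eq:lag}), if a stimulus moving with $v<V$ jumps by a large distance $z_0$, the lag is back within a fixed bound after a time $2\ln z_0+O(1)$.

The difficulty in part (a) is that the gain fluctuates and the dynamics does not preserve the order of states. We replace the gain by its average over the future,
\begin{equation}
n(t)=\int_0^\infty e^{-s}c(t+s)\,ds,\qquad c=n-\dot n.
\label{eq:n}
\end{equation}
This is the inverse height that a stranded bump needs in order to survive. At a minimum of $n$ we have $c=n$, and we show that the activity around the stimulus then has squared norm at least $E_v(n)$. Survival of a stranded bump thus forces $\Phi_v(n)\le1$.

{\it 2) The value of the speed limit:}
Let $h=\Delta/(1+\Delta)$. For all $\alpha$, $k$ and $d$,
\begin{equation}
\sqrt{\frac\pi2}\left(\frac{\alpha^2}{h^2}-1\right)\le V\le
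\sqrt{\frac\pi2}\,\frac{\alpha^2}{h^2}+21\alpha.
\label{eq:bounds}
\end{equation}
In particular $V>0$ if $\alpha>h$. The ratio of the two bounds tends to 1 as $\alpha/h\to\infty$, so that in the original units
\begin{equation}
V\sim\sqrt{2\pi}\,\frac{a}{\tau}\,\alpha^2
\left(1+\frac1{\sqrt{1-k/k_c}}\right)^2.
\label{eq:law}
\end{equation}
The quadratic law arises because a fast stimulus draws a trail of height $\alpha/v$ and length $v$. The inhibition it recruits is of order $\alpha^2/v$, and this must suffice to extinguish any old bump.

For example, $\alpha=1$ and $k=0.9k_c$ give $V>40a/\tau$, whereas extrapolating $g_{\rm max}$ gives $1.2a/\tau$. For any fixed $\alpha$, however small, $V/g_{\rm max}$ diverges as $k\to k_c$.

{\it 3) Tracking a stimulus that starts from rest:}
Suppose now that the bump initially sits on the stimulus, as in the usual tracking experiment. Then $u(0)=m_0\phi$, where $m_0$ is the largest root of $m=\alpha+m^2/(b+\kappa m^2)$, and $z=vt\hat e$ for $t>0$. This favorable start might raise the limit. At high speeds it does not.

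{\it Theorem 2. There is a constant $v_0$, independent of $\alpha$, $k$ and $d$, such that a stimulus starting from rest is tracked if $v<V$ and is not tracked if $v>\max(V,v_0)$.}

Hence, whenever $V\ge v_0$, the maximum trackable speed in this experiment is exactly the root of Eq.~(\ref{eq:V}). By Eq.~(\ref{eq:bounds}) this covers all parameters with $\alpha/h$ above a universal constant.

To conclude, one convex function decides whether a CANN tracks from all initial states, and it yields the testable law (\ref{eq:law}). The results have three limitations. First, at high speed the activity that follows the stimulus is an elongated trail, and no longer a rigid bump. Second, $V=0$ for sufficiently weak stimuli at fixed $k$. A distant bump can then be lost at any speed, but a nearby one can still be dragged along, as described in~\cite{FWW}. For this dragging we prove only the bound $v_0$, whose value we have not computed. Third, we have not included noise.

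Speed limits have been studied in several related settings. Hansel and Sompolinsky~\cite{Hansel} analyzed locking to a rotating input in a ring model. Folias and Bressloff~\cite{Folias} obtained the existence and linear stability of locked waves for a Heaviside firing rate, and Ermentrout \etal~\cite{EJR} treated locked waves for smooth rates. The closest works are those of Zhong \etal~\cite{Zhong} and of Fung and Fukai~\cite{Fukai}. The former used a collective coordinate in a different network to derive an absolute limit on dragging, comparable to our $v_0$, and noted that stronger inputs relocate the bump discontinuously. The latter studied the present model at finite strength with a Gaussian ansatz and simulations, and found oscillatory tracking and weak responses that follow fast inputs. To our knowledge, no earlier work gives an exact threshold over all trajectories and initial states, or the law (\ref{eq:law}).

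Several of our tools are borrowed. The tree expansion is the Wild sum of kinetic theory~\cite{Wild}, and the elimination of its vertices is the star-mesh transformation~\cite{Kron}. Monotonicity of Gaussian overlaps under contractions is familiar from work on the Kneser--Poulsen problem~\cite{AL}. The substitution (\ref{eq:n}) resembles the Goh transformation of optimal control~\cite{Goh}.

Finally, the criterion does not require a solvable bump. Let $G$ and $f$ be any finite positive superpositions of the functions $e^{-p|x|^2}$, $p>0$, that decay at least exponentially. Examples are $e^{-|x|}$ and Gaussians of unrelated widths. Suppose that $q=G*q^2$ has nonzero solutions in $L^2$. Their norms are bounded below, since $\|q\|_2\le\|G\|_2\|q\|_2^2$. Rescale $\|\cdot\|$ and $\kappa$ so that the infimum of these norms is 1, and assume $b,\kappa>0$ and $4b\kappa<1$. Then Theorem~1 holds with $V$ given by Eqs.~(\ref{eq:trail})--(\ref{eq:V}), except that we prove its last sentence only for the Gaussian model.

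\section{Appendix: Mathematical Derivations}

We work in the general class just described, unless the Gaussian model is specified. We write $g=\int G$, and $C$ denotes a constant that may change from line to line.

{\it A. Comparison of responses.}
Given a positive gain $c(s)$, a trajectory, and $t_0\ge-\infty$, let $Y$ be the smallest nonnegative solution of
\begin{equation}
Y(t)=\int_{t_0}^te^{s-t}\big[\alpha f(\cdot-z(s))+c(s)\,G*Y(s)^2\big]ds.
\label{eq:Y}
\end{equation}

{\it Lemma 1. Let $c=n-\dot n$ with $n>0$, and fix $t$.
(i) If $t_0=-\infty$, the speed is at most $v$, and $n(s)\ge n(t)$ for $s<t$, then $\|Y(t)\|^2\ge E_v(n(t))$.
(ii) If $z(s)=vs\hat e$ and $n(s)\le n(t)$ for $t_0<s<t$, then $\|Y(t)\|^2\le E_v(n(t))$.}

{\it Proof.} Shift time so that $t=0$. Iterating Eq.~(\ref{eq:Y}) from zero gives a sum of nonnegative terms over ordered binary trees $\sigma$. A leaf at time $t_i$ has weight $\alpha e^{t_i}dt_i$. An internal vertex at time $s$ is later than its children and has weight $e^{-s}c(s)ds=|d\theta|$, where
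\begin{equation}
\theta(s)=\int_s^0e^{-r}c(r)\,dr=e^{-s}n(s)-n(0).
\label{eq:theta}
\end{equation}
Integrating over the internal times yields
\begin{equation}
Y(0)=\sum_\sigma\int\Omega_\sigma\big(\{\theta(t_i)\}\big)\,
\Psi_\sigma\prod_i\alpha e^{t_i}dt_i,
\label{eq:trees}
\end{equation}
with $t_0<t_i<0$. The spatial factor is $f(\cdot-z(t_i))$ for a leaf, and $\Psi_{(\sigma,\sigma')}=G*(\Psi_\sigma\Psi_{\sigma'})$. The factor $\Omega_\sigma$ is the volume of the set of positive labelings of the internal vertices in which each label is smaller than those of its children, leaf $i$ having label $\theta(t_i)$. It is nondecreasing in every $\theta(t_i)$.

Next, $\langle\Psi_\sigma,\Psi_{\sigma'}\rangle$ is nonincreasing in every distance $|z(t_i)-z(t_j)|$. By superposition we may assume that each edge carries a single Gaussian. With $p=\sum p_i$,
\begin{multline}
\int e^{-\sum_ip_i|x-y_i|^2}dx\\
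=(\pi/p)^{d/2}e^{-\sum_{i<j}p_ip_j|y_i-y_j|^2/p}.
\end{multline}
Integrating out the vertices one at a time therefore leaves a constant times $\exp[-\sum p_{ij}|z(t_i)-z(t_j)|^2]$, with all $p_{ij}\ge0$.

Now compare $\|Y(0)\|^2$ term by term with $E_v(n(0))$. The latter is the same sum with $t_0=-\infty$, distances $v|t_i-t_j|$ and $\theta(s)=n(0)(e^{-s}-1)$. In case (i) the distances are no larger and, by Eq.~(\ref{eq:theta}), $\theta$ is no smaller. In case (ii) the distances are equal, while $\theta$ and the integration domain are no larger. $\square$

{\it B. Properties of $V$.}
The same argument shows that each $A_N(v)$ is nonincreasing, and that $A_2$ is strictly decreasing. Let $\omega=\sup w_1$, and let $C_j$ be the Catalan numbers. Induction in Eq.~(\ref{eq:trail}) bounds both $\sup w_N/\omega$ and $\|w_N\|/\|w_1\|$ by $C_{N-1}(g\omega)^{N-1}$. For $y=c\alpha g\omega\le1/4$ this gives
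\begin{equation}
\alpha^2A_2\le E_v(c)\le\frac{4\alpha^2A_2}{(1+\sqrt{1-4y})^2}
\le\frac{\alpha^2A_2}{1-3y}.
\label{eq:cat}
\end{equation}
The first inequality holds for all $c$.

The function $\Phi_v$ is lower semicontinuous, is finite for small $c$, and diverges as $c\to0,\infty$. So its minimum $M(v)$ is attained and is strictly decreasing. For $0<v<v'$ and $\lambda=v'/v$, the kernels satisfy $R_v\le\lambda R_{v'}$. Hence $E_v(c/\lambda^2)\le\lambda^2E_{v'}(c)$ and $M(v)\le\lambda^2M(v')$, which proves continuity. As $v\to\infty$, both $\omega$ and $A_2$ vanish, so $M\to2\sqrt{b\kappa}$. The same limit holds uniformly in $v$ as $\alpha\to0$, so $V=0$ for small $\alpha$.

For the Gaussian model we may take $d=1$. Then $g=\sqrt2$, $\omega\le\sqrt\pi/v$, and
\begin{equation}
A_2=\int_0^\infty e^{-r-v^2r^2/2}dr\le\frac{\sqrt{\pi/2}}{v}.
\end{equation}
Integrating the derivative of the integrand gives $1=A_2(1+v^2\bar r)$, where $\bar r$ is the mean of $r$ under this weight. Removing the factor $e^{-r}$ increases the mean to $\sqrt{2/\pi}/v$, so $1/A_2\le1+v\sqrt{2/\pi}$.

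If $\alpha^2A_2>h^2$, then $\Phi_v>2\sqrt{b\kappa+\kappa^2h^2}=1$ for all $c$. This gives the lower bound in Eq.~(\ref{eq:bounds}). Conversely, $\Phi_v(2\kappa)<1$ if $E_v(2\kappa)<h^2$. Take $v$ equal to the upper bound in Eq.~(\ref{eq:bounds}) and $c=2\kappa<2$. Then $y<5.1\alpha/v<1/4$ and $\alpha^2A_2\le h^2(1-21\alpha/v)<h^2(1-3y)$. Eq.~(\ref{eq:cat}) now proves the upper bound.

{\it C. Free activity.}
We first check that the Gaussian model has the normalization of the general class. A nonzero solution of $q=G*q^2$ is a positive superposition of translates of $e^{-p|x|^2}$ with $p=2$. Substituting it back into the equation replaces $p$ by $2p/(p+1)$, and iteration sends $p$ to 1. Minkowski's inequality then gives $\|q\|\le\int q/\int\phi$. Since
\begin{equation}
\int G*(uw)=\langle u,w\rangle\int\phi,
\label{eq:mass}
\end{equation}
this ratio equals $\|q\|^2$. Hence $\|q\|\ge1=\|\phi\|$.

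{\it Lemma 2. Let $q\ge0$, $q\not\equiv0$, solve $\partial_sq=-q+G*q^2$ for all real $s$, and be bounded in $L^2\cap L^\infty$. Then $\liminf_{s\to-\infty}\|q(s)\|\ge1$.}

{\it Proof.} The functional $\int(q^3/3-q^2\,G*q^2/4)$ is bounded and has derivative $-\int q(\partial_sq)^2$. So $q(\partial_sq)^2$ is integrable over space and time.

If $\sup q(s_0)\le1/(2g)$, then $\sup q(s)\le e^{-(s-s_0)/2}/(2g)$ afterwards. This cannot occur for a sequence $s_0\to-\infty$, because $q\not\equiv0$. Given $s_j\to-\infty$, we can therefore choose $x_j$ with $q(x_j,s_j)>1/(2g)$. The functions $q(x_j+\cdot,s_j+\cdot)$ are equicontinuous by Duhamel's formula. A subsequence converges locally uniformly to a nonzero solution $q_\infty$ with $q_\infty(\partial_sq_\infty)^2=0$. This solution is stationary, and Fatou's lemma gives $1\le\|q_\infty\|\le\liminf\|q(s_j)\|$. $\square$

{\it D. Proof of Theorem 1(a).}
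We may assume $v>0$, so that $\Phi_v>1$ everywhere. Since $c\|u\|^2\le1/\kappa$, the term $c\,G*u^2$ is bounded in $L^1\cap L^\infty$ and equicontinuous in $x$, whatever $u$ is. Solutions are therefore global, and $u(t)-e^{-t}u(0)$ is nonnegative, bounded and equicontinuous in $(x,t)$. On a bounded set of initial states, $c$ is uniformly Lipschitz and lies between two positive constants.

Suppose that uniform tracking fails. Then there are solutions $u_j$ with trajectories $z_j$, times $t_j\to\infty$, and points $x_j$ such that $|x_j-z_j(t_j)|\to\infty$ and $|u_j(x_j,t_j)|\ge\epsilon>0$. Shift time by $t_j$, and center space once at $x_j$ and once at $z_j(t_j)$. Along a subsequence, the gains, the recentered trajectories and both recentered fields converge locally uniformly.

The limit fields $X,Y\ge0$ are bounded and defined for all real $t$. The first is nonzero and solves $\partial_tX=-X+c\,G*X^2$. The second solves Eq.~(\ref{eq:Y}) with $t_0=-\infty$. Fatou's lemma on two disjoint large balls gives
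\begin{equation}
1/c\ge b+\kappa\|X\|^2+\kappa\|Y\|^2.
\end{equation}
Define $n$ by Eq.~(\ref{eq:n}). In the time $ds=(c/n)dt$, the field $q=nX$ solves the equation of Lemma~2. Hence, as $t\to-\infty$,
\begin{equation}
1/c\ge b+\kappa/n^2+\kappa\|Y\|^2-o(1).
\label{eq:budget}
\end{equation}

Choose times tending to $-\infty$ along which $n$ tends to $n_*=\liminf_{t\to-\infty}n(t)>0$. Recenter at these times and at the stimulus, and pass to a limit again. The new limit satisfies Eq.~(\ref{eq:budget}) without the error term, and $n(t)\ge n(0)=n_*$ for all $t$. Thus $\dot n(0)=0$ and $c(0)=n_*$. The field $Y$ dominates the smallest solution of Eq.~(\ref{eq:Y}), so Lemma~1(i) gives $\|Y(0)\|^2\ge E_v(n_*)$. Eq.~(\ref{eq:budget}) becomes $\Phi_v(n_*)\le1$, a contradiction.

For Eq.~(\ref{eq:lag}), let $D(t)=\int|x-z(t)|\,|u|$. By Eq.~(\ref{eq:dyn}) and $c\le1/b$,
\begin{equation}
\dot D\le-D+C+\frac gb\int|x-z|\,u^2.
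\end{equation}
Choose $L,T$ so that $|u|\le b/(2g)$ for $t\ge T$ and $|x-z|\ge L$. Then $\dot D\le C-D/2$ for $t\ge T$, and $\dot D\le C(1+D)$ earlier. So $D\le C+CD(0)e^{-t/2}$. Finally, $\int u\ge\alpha(1-e^{-t})\int f-Ce^{-t}$ has a positive lower bound for large $t$. $\square$

{\it E. A stranded bump for $v>V$.}
Choose $c_1$ with $\Phi_v(c_1)<1$. Take a solution of $q=G*q^2$ whose norm is so close to 1 that this inequality survives replacing $\kappa/c$ by $\kappa\|q\|^2/c$. In the Gaussian model take $q=\phi$. By continuity, some $c_0<c_1$ satisfies
\begin{equation}
1/c_0=b+\kappa\|X_0\|^2+\kappa\|W\|^2,
\end{equation}
where $X_0=q/c_0$ and $W$ is the trail at gain $c_0$. Let $W_1$ be the trail at gain $c_1$.

The functions $X_0,W,W_1$ are in $L^2$, so their integral equations show that they are continuous and vanish at infinity. They also decay exponentially. Indeed, for small $\beta$ and the weight $\varpi=e^{\beta\min(|x|,L)}$,
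\begin{equation}
\sup\varpi W\le C+C\sup\varpi W^2\le C'+\tfrac12\sup\varpi W
\end{equation}
uniformly in $L$, and likewise for $X_0$ and $W_1$. Decreasing $\beta$, we may assume that $\beta v<1/2$ and that all three lie in the space $\mathcal B$ of continuous functions with $e^{\beta|x|}w\to0$. We give $\mathcal B$ the norm $|w|_\beta=\sup e^{\beta|x|}|w|$.

We seek $u=X(x,t)+Y(x-vt\hat e,t)$. Put $H=2X\,Y(\cdot-vt\hat e)$. Let $\chi$ be a continuous cutoff in $x_1-vt/2$, equal to 1 below $-1$ and to 0 above 1. It suffices to solve
\begin{equation}
\begin{split}
\partial_tX={}&-X+c\,G*(X^2+\chi H),\\
\partial_tY={}&v\partial_1Y-Y+\alpha f+c\,G*Y^2\\
&+c\,G*[(1-\chi)H](\cdot+vt\hat e),
\end{split}
\end{equation}
with $1/c=b+\kappa\|u\|^2$. Each piece of $H$ contains one factor evaluated at distance at least $vt/2-1$ from its center. So the terms containing $H$, including the cross term in $\|u\|^2$, are $O(e^{-\beta vt/2})$ on bounded sets of $\mathcal B^2$, as are their Lipschitz constants. Thus $Z=(X-X_0,Y-W)$ obeys $\dot Z=\mathcal LZ+\mathcal N(t,Z)$, where $\mathcal N$ is the sum of these terms and a smooth $O(|Z|_\beta^2)$ remainder.

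The operator $\mathcal L$ is a compact perturbation of ${\rm diag}(-1,v\partial_1-1)$, whose semigroup has norm at most $e^{-t/2}$. Compact perturbations preserve the essential growth bound. Consequently, for $\gamma<1/2$, the spectrum of $\mathcal L$ in ${\rm Re}\,\lambda\ge-\gamma$ consists of finitely many eigenvalues of finite multiplicity, and $e^{t\mathcal L}$ decays at a rate greater than $\gamma$ on the complementary invariant subspace (\cite{EN}, Secs.~IV.2 and V.3).

Pick $\gamma\in(0,\beta v/2)$ with no eigenvalue on ${\rm Re}\,\lambda=-\gamma$, and let $\Pi$ be the spectral projection on those eigenvalues. For large $t_0$, the map
\begin{equation}
\begin{split}
Z\mapsto{}&\int_{t_0}^te^{(t-s)\mathcal L}(1-\Pi)\mathcal N\,ds\\
&-\int_t^\infty e^{(t-s)\mathcal L}\Pi\mathcal N\,ds
\end{split}
\end{equation}
is a contraction of the set $\{|Z(t)|_\beta\le e^{-\gamma t},\ t\ge t_0\}$. Indeed, in the norm $\sup e^{\gamma t}|Z|_\beta$, its size and Lipschitz constant are $O(e^{-\gamma t_0}+e^{(\gamma-\beta v/2)t_0})$. The fixed point is the solution claimed in Theorem~1(b).

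{\it F. Stability of the stranded bump.}
From now on the model is Gaussian. Put $Q=G*W^2$. Then
\begin{equation}
\begin{split}
\mathcal L(\xi,\eta)&=(L_0\xi+\delta c\,\phi/c_0^2,\ L_1\eta+\delta c\,Q),\\
\delta c&=-2\kappa c_0^2\big(\langle\phi,\xi\rangle/c_0+\langle W,\eta\rangle\big),
\end{split}
\label{eq:lin}
\end{equation}
where $L_0\xi=-\xi+2G*(\phi\xi)$ and $L_1\eta=v\partial_1\eta-\eta+2c_0G*(W\eta)$.

The operator $L_0$ is self-adjoint in $L^2(\phi\,dx)$. Differentiating $G*[\phi\,\phi(\cdot-y)]=e^{-|y|^2/2}\phi(\cdot-y/2)$ in $y$ shows that it is triangular on the derivatives of $\phi$, which are complete. As in~\cite{FWW}, its eigenvalues are $2^{1-j}-1$, $j\ge0$. The eigenvalue 1 belongs to $\phi$, and 0 belongs to the shifts $\partial_i\phi$.

The semigroup of $L_1$ is positive. Subtracting the equations of the two trails gives
\begin{equation}
-L_1(W_1-W)\ge(c_1-c_0)Q>0.
\label{eq:super}
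\end{equation}
Suppose that the growth bound of $L_1$ is nonnegative. It then exceeds the essential growth bound, so by the Krein--Rutman theorem it is an eigenvalue of the adjoint with a positive eigenfunctional~\cite{Nagel}. Applying this functional to Eq.~(\ref{eq:super}) gives a contradiction. Hence $L_1$ is stable and $(-L_1)^{-1}$ is positive. Apply $(-L_1)^{-1}$ to Eq.~(\ref{eq:super}), which also holds for every gain between $c_0$ and $c_1$, and let that gain decrease to $c_0$. Since $2\langle W,W_1-W\rangle\le\|W_1\|^2-\|W\|^2$, we get
\begin{equation}
2\langle W,(-L_1)^{-1}Q\rangle\le E_v'(c_0).
\label{eq:Eprime}
\end{equation}
The equation of $W$ also gives the identity
\begin{equation}
(1-L_1)Q=2\alpha\,G*(W\phi)\ge0.
\label{eq:pos}
\end{equation}

The shifts $(\partial_i\phi,0)$ are null vectors of $\mathcal L$. An invariant complement is given by the conditions $\int\phi\,\xi\,\partial_i\phi=0$. Suppose it contains an eigenvector with ${\rm Re}\,\lambda\ge0$. The spectrum of $L_0$ forces $\xi=\mu\phi$. Then $\delta c=c_0^2(\lambda-1)\mu$ and
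\begin{equation}
\eta=c_0^2\mu\,[Q-(\lambda-L_1)^{-1}(1-L_1)Q],
\end{equation}
so $\mu\ne0$. Substitution in Eq.~(\ref{eq:lin}) yields
\begin{equation}
\lambda=1-2\kappa/c_0+2\kappa c_0^2[\Gamma(\lambda)-\langle W,Q\rangle],
\end{equation}
where $\Gamma(\lambda)=\langle W,(\lambda-L_1)^{-1}(1-L_1)Q\rangle$. By Eq.~(\ref{eq:pos}), $\Gamma$ is the Laplace transform of a nonnegative function, so ${\rm Re}\,\Gamma(\lambda)\le\Gamma(0)$. We now use Eq.~(\ref{eq:Eprime}), $\Phi_v(c_0)=1$ and
\begin{equation}
c\,\Phi_v'(c)=\Phi_v(c)-2\kappa/c+\kappa c^2E_v'(c)
\label{eq:dPhi}
\end{equation}
to obtain ${\rm Re}\,\lambda\le c_0\Phi_v'(c_0)$. This is negative, since $\Phi_v$ is convex and $\Phi_v(c_1)<\Phi_v(c_0)$. So no such eigenvector exists, and $e^{t\mathcal L}$ decays exponentially on the complement.

The passage to nonlinear stability is standard~\cite{Henry}. We need it in the following form.

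{\it Lemma 3. Let a smooth semilinear equation have a smooth finite-dimensional manifold of equilibria $Z_\zeta$. Suppose its linearization at $Z_0$ decays at a rate greater than $\gamma>0$ on an invariant complement of the tangent space. Add a forcing $P(t)$, and write $Z=Z_\zeta+\xi$ with $\xi$ in the complement. Suppose $|\zeta(0)|+|\xi(0)|\le\delta$, and $|P|\le\delta e^{-\gamma t}+\epsilon|\xi|$ while $Z$ is near $Z_0$. If $\delta$ and $\epsilon$ are small enough, then $|\xi|\le C\delta e^{-\gamma t}$ and $|\dot\zeta|\le C\delta e^{-\gamma t}$.}

{\it Proof.} Projecting on the two subspaces gives $|\dot\zeta|\le C(|\xi|+|P|)$, and shows that $\xi$ obeys the linearized equation up to an error $O((|\zeta|+|\xi|)|\xi|+|P|)$. While $|\zeta|+|\xi|$ stays below a small constant, Duhamel's formula and Gronwall's inequality give the stated bounds. These bounds in turn keep $|\zeta|+|\xi|\le C\delta$. $\square$

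Apply the lemma from a large time $t_0$, with the terms containing $H$ as the forcing. Every state close to $X_0+W(\cdot-vt_0\hat e)$ in $\mathcal B$ converges to a translate of $X_0$ plus the moving trail. This completes the proof of Theorem~1. $\square$

{\it G. Proof of Theorem 2.}
Tracking for $v<V$ follows from Theorem~1(a), so let $v>V$. The transverse profile stays Gaussian, and we may take $d=1$ and $\beta=1$. All constants below are universal. Part~B and $h<1/2$ give $\alpha^2A_2\le1/4$ and $\alpha^2\le(1+v)/4$. Hence $\epsilon=\alpha/v$ and $(1+\alpha)/v$ are as small as we wish once $v$ exceeds a universal constant.

Let $Y$ solve Eq.~(\ref{eq:Y}) with $t_0=0$ and the actual gain. Write $u-Y=S/n$ with $\int S=\int\phi$, which now defines $n$. Initially $S=\phi$ and $n=n_0=1/m_0$. The equation for $m_0$ gives $m_0>1$, and hence $m_0>1+\alpha$. Put $r=\|S\|^2+2n\langle S,Y\rangle$ and $ds=(c/n)dt$. Using Eq.~(\ref{eq:mass}), we find
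\begin{align}
\dot n={}&n-cr,\qquad \frac1c=b+\frac{\kappa r}{n^2}+\kappa\|Y\|^2,
\label{eq:nr}\\
\partial_sS={}&G*S^2-\|S\|^2S\nonumber\\
&+2n\,[G*(SY)-\langle S,Y\rangle S].
\label{eq:S}
\end{align}
We work on the maximal time interval on which $n<3$ and $|r-1|<1/2$. There $c\le4n^2\le36$. Since $d\ln n=dt-r\,ds$,
\begin{equation}
n\le n_0e^t,\qquad \tfrac23[t-\ln(3/n_0)]\le s\le12t.
\label{eq:clock}
\end{equation}

{\it Step 1: the trail is low.} The stimulus term of Eq.~(\ref{eq:Y}) is at most $\sqrt\pi\epsilon\min(1,2e^{x/v-t})$, and its norm is at most $\alpha\sqrt{A_2}\le1/2$. The inequality $\sup Y\le\sqrt\pi\epsilon+36\sqrt2(\sup Y)^2$, with the supremum taken up to the current time, gives $\sup Y\le C\epsilon$ by continuity. Hence $c\,G*Y^2\le C\epsilon\,G*Y$. Iterating this linear inequality yields
\begin{equation}
\|Y\|\le1,\qquad Y\le C\epsilon\min\big(1,e^{(x/v-t)/2}\big).
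\label{eq:Ysmall}
\end{equation}

{\it Step 2: the old bump keeps its shape.} Without its last line, Eq.~(\ref{eq:S}) has the equilibria $\phi(\cdot-\zeta)$. Its linearization on $\int\xi=0$ is $\xi\mapsto L_0\xi-2\langle\phi,\xi\rangle\phi$. This is $L_0$ modulo $\phi$, so apart from the shift its spectrum lies in $[-1,-1/2]$.

Write $S=\phi(\cdot-\zeta)+\xi$. By Eq.~(\ref{eq:Ysmall}), the last line of Eq.~(\ref{eq:S}) has norm at most $C\epsilon(ne^{-t/2}+|\xi|_\beta)$. By Eq.~(\ref{eq:clock}) and $n<3$,
\begin{equation}
ne^{-t/2}\le3n_0^{1/4}e^{-t/4}\le3n_0^{1/4}e^{-s/48}.
\end{equation}
Lemma~3, applied in the time $s$, gives $|\zeta|\le C\epsilon$ and $|\xi|_\beta\le C\epsilon n_0^{1/4}e^{-s/48}$. With $\gamma=1/72$, the lower bound on $s$ then gives
\begin{equation}
|\xi|_\beta+|r-1|\le C\epsilon e^{-\gamma t}.
\label{eq:r}
\end{equation}
So the interval can end only if $n$ reaches 3.

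{\it Step 3: the old bump keeps its height.} By Eq.~(\ref{eq:cat}), $E_v(4)\le1$ for small $\epsilon$. Since $E_v$ has positive coefficients, $\Phi_v$ and its first two derivatives are bounded on $[1/2,3]$. Let $c_*$ minimize $\Phi_v$ on $(0,3]$. If $c_*<3$, it is the global minimizer, so $\Phi_v(c_*)<1$ and $\Phi_v'(c_*)=0$. If $c_*=3$, then $\Phi_v'(3)\le0$, and Eq.~(\ref{eq:dPhi}) gives $\Phi_v(3)\le2/3$. In both cases $bc_*+\kappa/c_*<1$, so $c_*>1$, and
\begin{equation}
\Phi_v(n)\le1+C(c_*-n)^2\quad\mbox{for }\tfrac12\le n\le c_*.
\label{eq:taylor}
\end{equation}

We claim that $n(t)<c_*-K\epsilon e^{-\gamma t}$ for a suitable constant $K$. This holds at $t=0$ if $v\ge K(1+\alpha)$. Suppose equality first occurs at time $t$. Then $\dot n(t)\ge\gamma K\epsilon e^{-\gamma t}$, and $n(t)$ exceeds all earlier values of $n$. Also $n(t)\ge1/2$ if $K\epsilon\le1/2$.

Let $\tilde Y$ solve Eq.~(\ref{eq:Y}) with $t_0=0$ and the gain $cr=n-\dot n$. It also satisfies Eq.~(\ref{eq:Ysmall}), and Lemma~1(ii) gives $\|\tilde Y(t)\|^2\le E_v(n(t))$. Subtracting the two equations, we have
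\begin{equation}
\tfrac{d}{dt}\|Y-\tilde Y\|\le-(1-C\epsilon)\|Y-\tilde Y\|+C|r-1|.
\end{equation}
Hence $\|Y(t)\|^2\le E_v(n(t))+C\epsilon e^{-\gamma t}$. Eqs.~(\ref{eq:nr}) and (\ref{eq:r}) now give $n/c\le\Phi_v(n)+C\epsilon e^{-\gamma t}$. By Eq.~(\ref{eq:taylor}),
\begin{equation}
\dot n(t)\le C'(\epsilon+K^2\epsilon^2)e^{-\gamma t},
\end{equation}
with $C'$ independent of $K$. Choose $K=3C'/\gamma$, and then $v_0$ so large that $K^2\epsilon\le1$ and all the earlier smallness conditions hold for $v>v_0$. The two bounds on $\dot n(t)$ then contradict each other, which proves the claim.

Thus $n<3$ for all time, and $u\ge S/n\ge1/4$ at $x=0$. The stimulus is not tracked. $\square$

\end{document}
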